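\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\detV}{\det\nolimits_V}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exceptional set estimate through optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{orthogonal projection, exceptional set estimate, Brenier map}
\subjclass[2020]{28A75, 28A78, 49Q22}

\begin{abstract}
Given a Borel set $A\subset\R^n$ of dimension $a$, consider the $k$-planes on which the orthogonal projection of $A$ has dimension less than $s$. Gan used the Brascamp--Lieb inequality to bound the dimension $T(a,s)$ of the largest such exceptional set, obtaining in particular
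\[ T\Big(a,\frac kn a\Big)\le k(n-k)-\min\{k,n-k\}. \]
We give a short proof of this estimate and of the general theorem behind it, in a slightly stronger form. We map the unit cube onto a smoothed Frostman measure by the gradient of a convex function. A change of variables then bounds each projection from below by a minor of the Hessian. No Brascamp--Lieb inequality, multilinear estimate or induction on scales is needed.
\end{abstract}

\maketitle

\section{Introduction}

For integers $1\le k<n$, we write $G(k,n)$ for the Grassmannian of $k$-dimensional subspaces of $\R^n$, and $\pi_V$ for the orthogonal projection to a subspace $V$. Dimension always means Hausdorff dimension.

By the theorems of Marstrand \cite{Mar} and Mattila \cite{Mat75}, a Borel set $A\subset\R^n$ satisfies $\dim\pi_V(A)=\min\{k,\dim A\}$ for almost every $V\in G(k,n)$. Exceptional set estimates measure how often the projection can be smaller. For $0<a\le n$ and $s>0$, put
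\[ E_s(A):=\{V\in G(k,n):\dim\pi_V(A)<s\},\qquad T(a,s):=\sup_{\dim A=a}\dim E_s(A), \]
where the supremum is over Borel sets. The following bounds, the first two for $s<\min\{k,a\}$, were known before the work of Gan \cite{Gan}.
\begin{enumerate}[label=(\roman*)]
\item $T(a,s)\le k(n-k)+s-k$ (Kaufman \cite{Kau}, Mattila \cite{Mat75}).
\item $T(a,s)\le\max\{k(n-k)+s-a,0\}$ (Falconer \cite{Fal}, Peres--Schlag \cite{PS}).
\item $T(a,\frac kna)\le k(n-k)-1$ (He \cite{He}).
\end{enumerate}
Ren and Wang \cite{RW} have since determined $T(a,s)$ in the plane, and Cholak et al.\ \cite{CCL} used their theorem to determine it for $k=1$ and $k=n-1$.

Gan proved a family of bounds for all $k$ which improves (iii). His proof combines a multiscale broad-narrow decomposition, a rescaling, and Maldague's Kakeya-type Brascamp--Lieb inequality \cite{Mal}. B\'enard and He \cite{BH} later proved an effective Brascamp--Lieb inequality. They point out that it leads, in a companion paper, to a more direct proof of Theorem \ref{thm} below, without the Kakeya-type step. Both routes need a Brascamp--Lieb inequality for a transversal family of planes. The proof given here treats one plane at a time and uses no such inequality.

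\subsection{Statement of the main result}
We reprove the three theorems of \cite{Gan}, numbered 1, 5 and 7 there. The first is the following.

\begin{theorem}[Gan]\label{thm}
For $0<a\le n$, we have $T(a,\frac kna)\le k(n-k)-\min\{k,n-k\}$.
\end{theorem}

The second is the general bound. For $0\le t<k(n-k)$ and an integer $0\le l\le n$, let $m(t,l)$ be the least integer $m\ge\max\{0,k+l-n\}$ with
\[ k(n-k)-(k-m)(l-m)>t. \]

\begin{theorem}[Gan]\label{ganthm}
Let $0<a\le n$ and $0\le t<k(n-k)$. Then $T(a,s)\le t$ for
\begin{equation}\label{scond}
s=\sup_{1\le p\le\infty}\ \min_{0\le l\le n}\Big(\frac{a-l}{p}+m(t,l)\Big).
\end{equation}
\end{theorem}

Both follow from one statement, for which we need some notation. The letter $I$ always denotes a $k$-element subset of $\{1,\dots,n\}$.

\begin{definition}
For $0<a\le n$, set
\begin{align*}
d(I)&:=\#\{(i,j): i\in I,\ j\notin I,\ i<j\}=\sum_{i\in I}(n-i)-\binom k2,\\
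s_I(a)&:=\min\Big\{\sum_{i\in I}c_i:\ 1\ge c_1\ge\dots\ge c_n\ge0,\ \sum_{i=1}^nc_i\ge a\Big\}.
\end{align*}
\end{definition}

\begin{theorem}\label{mainthm}
Let $0<a\le n$ and $0\le t<k(n-k)$. If $s\le s_I(a)$ for every $I$ with $d(I)>t$, then $T(a,s)\le t$.
\end{theorem}

\begin{remark}
Theorem \ref{mainthm} can be strictly stronger than Theorem \ref{ganthm}. Take $n=4$, $k=2$, $a=2$. The right side of \eqref{scond} is $\frac12$ for all $t<2$. The sets with $d(I)>1$ are $\{1,2\}$, $\{1,3\}$, $\{1,4\}$, $\{2,3\}$, and each has $s_I(2)\ge\frac23$. So $T(2,\frac23)\le1$, while Theorem \ref{ganthm} gives only $T(2,\frac23)\le 2$.
\end{remark}

Gan's third theorem gives ranges in which Theorem \ref{thm} is sharp.

\begin{theorem}[Gan]\label{explicit}
Let $0<\beta\le1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k\le\frac n2$ and $\beta<\gamma\le\frac kn(1+\beta)$, then $T(1+\beta,\gamma)=k(n-k)-k$.
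\item If $k\ge\frac n2$ and $\beta<\gamma\le1-\frac kn+\frac kn\beta$, then $T(n-1+\beta,k-1+\gamma)=(k-1)(n-k)$.
\end{enumerate}
\end{theorem}

We quote three textbook results: Frostman's lemma, Alexandrov's theorem and the change of variables formula. We also use Brenier's theorem \cite{Bre}, whose short proof is included.

The use of transport for inequalities of this kind is not new. Barthe \cite{Bar} proved the Brascamp--Lieb inequality with Brenier maps, and the almost everywhere Jacobian calculus for these maps is due to McCann \cite{McC}. The closest work in method that we know of is the recent preprint \cite{KBL}, which proves endpoint Kakeya--Brascamp--Lieb inequalities by optimal transport; see also \cite{Fer} for an isoperimetric application. Our Hessian plays a role similar to that of the convex bodies in Guth's visibility argument \cite{Guth}. The contribution of this paper is the direct passage from the transport map to exceptional sets.

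Section \ref{s2} deduces Theorems \ref{thm} and \ref{ganthm} from Theorem \ref{mainthm}. Section \ref{s3} explains the idea behind Theorem \ref{mainthm}, and Sections \ref{s4} and \ref{s5} contain its proof. Theorem \ref{explicit} is proved in Section \ref{s6}.

\section{Proof of Theorems \ref{thm} and \ref{ganthm}}\label{s2}

Fix $I$, and let $m_l=\#\{i\in I:i\le l\}$ for $0\le l\le n$. There are $(k-m_l)(l-m_l)$ pairs with $i\in I$, $j\notin I$ and $j\le l<i$, and $d(I)$ counts none of them. Hence
\begin{equation}\label{dI}
d(I)\le k(n-k)-(k-m_l)(l-m_l).
\end{equation}
Given $(c_i)$ as in the definition of $s_I(a)$, put $c_0=1$, $c_{n+1}=0$ and $w_l=c_l-c_{l+1}$ for $0\le l\le n$. These weights are non-negative and sum to $1$. Summation by parts gives $\sum_l w_l\,l=\sum_{i=1}^nc_i\ge a$ and $\sum_lw_lm_l=\sum_{i\in I}c_i$. Therefore
\begin{equation}\label{sI}
s_I(a)\ge\min_{0\le l\le n}\Big(\frac{a-l}p+m_l\Big)\qquad(1\le p\le\infty).
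\end{equation}

\begin{proof}[Proof of Theorem \ref{ganthm} using Theorem \ref{mainthm}]
Let $d(I)>t$. Since $m_l\ge\max\{0,k+l-n\}$, inequality \eqref{dI} shows that $m_l\ge m(t,l)$ for all $l$. By \eqref{sI}, $s_I(a)$ is at least the number in \eqref{scond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} using Theorem \ref{mainthm}]
Let $u=\min\{k,n-k\}$ and $d(I)>k(n-k)-u$. By \eqref{sI} with $p=n/k$, it is enough to show that $nm_l\ge kl$ for all $l$. Put $x=k-m_l\ge0$ and $y=l-m_l\ge0$, so that
\[ nm_l-kl=(k-x)(n-k-y)-xy. \]
If $xy=0$, this is non-negative, since $x\le k$ and $y\le n-k$. Otherwise \eqref{dI} gives $u\ge xy+1\ge x+y$. Then $k-x\ge y$ and $n-k-y\ge x$, and again it is non-negative.
\end{proof}

\section{A heuristic for Theorem \ref{mainthm}}\label{s3}

This section is motivation only. Think of $A$ as a union of $\de^{-a}$ disjoint $\de$-balls. Pretend that there is a smooth, strictly convex $\vp$ whose gradient maps the unit cube onto $A$ with constant Jacobian. Its Hessian $M$ then has $\det M\sim\de^{n-a}$.

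On each translate of $V$, the map $\pi_V\nabla\vp$ is the gradient of a strictly convex function, so it is injective. Its Jacobian is the minor of $M$ along $V$. Hence the volume of $\pi_V(A)$ is at least a constant times the average of this minor.

If $V$ is in general position with respect to the eigenvectors of $M$, the minor is comparable to the product of the $k$ largest eigenvalues. That product is at least $(\det M)^{k/n}\sim\de^{k-ka/n}$, which corresponds to $\dim\pi_V(A)\ge\frac kna$. If we discard only a $t$-dimensional set of planes $V$, we still get the product of the eigenvalues indexed by some $I$ with $d(I)>t$. Writing the eigenvalues as $\de^{1-c_i}$ leads to $s_I(a)$.

\section{The proof of Theorem \ref{mainthm}}\label{s4}

\subsection{Preliminary}
We write $|X|$ for Lebesgue measure and $\Omega=[0,1]^n$. We regard $G(k,n)$ as a compact set of matrices, with the metric $\|\pi_V-\pi_{V'}\|$. The symbol $B_r$ stands for any ball of radius $r$.

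\emph{Frostman's lemma} \cite[Theorem 8.8]{Mat95} says that if $X$ is a Borel subset of a Euclidean space and $0<\alpha<\dim X$, then some compact subset of $X$ carries a probability measure $\mu$ with $\mu(B_r)\lesssim r^\alpha$.

For a symmetric matrix $M$ and a subspace $V$, let $\detV M$ be the determinant of $\pi_VM|_V:V\to V$. Given an orthonormal basis $e_1,\dots,e_n$ of $\R^n$ and $V\in G(k,n)$, write an orthonormal basis of $V$ as the columns of an $n\times k$ matrix in these coordinates. Let $p_I(V)$ be the absolute value of its minor with rows $I$. If $Me_i=\lambda_ie_i$, the Cauchy--Binet formula reads
\begin{equation}\label{CB}
\detV M=\sum_Ip_I(V)^2\prod_{i\in I}\lambda_i .
\end{equation}
In particular $\sum_Ip_I(V)^2=1$.

\begin{lemma}\label{cell}
Let $0\le t<\tau$, and let $\nu$ be a probability measure on $G(k,n)$ with $\nu(B_r)\lesssim r^\tau$. There is $\kappa\in(0,1)$ such that, uniformly over orthonormal bases and $0<\eta<1$,
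\[ \nu\big(\{V: p_I(V)<\eta\ \text{ for all } I \text{ with } d(I)>t\}\big)\lesssim\eta^\kappa. \]
\end{lemma}

\begin{proof}
Put $R=(1+\tau)/(\tau-t)>1$ and $\kappa=R^{-k(n-k)}$. For $0\le d\le k(n-k)$ let $\rho_d=\eta^{\kappa R^d}$, so that $\eta\le\rho_d\le\eta^\kappa$. We may assume $\eta^\kappa\le\binom nk^{-1/2}$. Then for every $V$, some $I$ satisfies $p_I(V)\ge\rho_{d(I)}$. Assign to $V$ such an $I$ with $d(I)$ as large as possible. If $V$ lies in the set of the lemma, then $d(I)\le t$. So it suffices to fix $I$ with $d:=d(I)\le t$ and to bound the measure of the planes assigned to $I$.

Write $\rho=\rho_d$. By Cramer's rule, such a plane $V$ has a basis
\[ e_i+\sum_{j\notin I}x_{ij}e_j\quad(i\in I),\qquad\text{with}\quad |x_{ij}|=\frac{p_{(I\setminus\{i\})\cup\{j\}}(V)}{p_I(V)}. \]
For the $d$ entries with $i<j$, we use $|x_{ij}|\le\rho^{-1}$. If $i>j$, replacing $i$ by $j$ increases $d(I)$. By maximality the numerator is then at most $\rho_{d+1}=\rho^R$, so $|x_{ij}|\le\rho^{R-1}$. Thus the matrices $x$ that occur are covered by $O(\rho^{-Rd})$ cubes of side $2\rho^{R-1}$.

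The map $x\mapsto V$ is Lipschitz. Indeed, if $V,V'$ correspond to $x,x'$, then each unit vector of either plane is within $\|x-x'\|$ of the other plane, whence $\|\pi_V-\pi_{V'}\|\le2\|x-x'\|$. The measure in question is therefore
\[ \lesssim\rho^{(R-1)\tau-Rd}\le\rho^{(R-1)\tau-Rt}=\rho\le\eta^\kappa. \qedhere\]
\end{proof}

\subsection{\texorpdfstring{$\de$}{delta}-discretization}
The following estimate at a single scale is proved in Section \ref{s5}. The matrices in it do not depend on $V$.

\begin{proposition}\label{key}
Let $0<\de<1$, and let $\mu$ be a probability measure on the unit ball of $\R^n$ with $\mu(B_\de)\le C_0\de^\alpha$. There is a Borel map $M$ from $\Omega$ to the symmetric $n\times n$ matrices with the following properties, where the constants depend only on $n$ and $C_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M\ge\de\,\Id$ and $\det M\gtrsim\de^{n-\alpha}$ almost everywhere, and $\int_\Omega\tr M\lesssim1$.
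\item If $V\in G(k,n)$, $h>0$, and $Y\subset V$ is a union of at most $N$ balls of radius $\de$, then
\[ \mu(\pi_V^{-1}(Y))\le\big|\{z\in\Omega:\detV M(z)<h\}\big|+CN\de^k/h. \]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $A$ be a Borel set with $\dim A=a$. By countable stability, it suffices to show that $\dim E_\si(A)\le t$ for each $0<\si<s$. Choose $\e\in(0,a)$ so small that, whenever $d(I)>t$,
\begin{equation}\label{eps}
1+\e\ge c_1\ge\dots\ge c_n\ge0,\quad\sum_{i=1}^nc_i\ge a-2\e\quad\Longrightarrow\quad\sum_{i\in I}c_i\ge\si+3\e.
\end{equation}
This is possible by compactness, because $s_I(a)>\si$.

Take a compact set $A'\subset A$ carrying a probability measure $\mu$ with $\mu(B_r)\lesssim r^{a-\e}$. After a dilation, $A'$ lies in the unit ball. The set
\[ E:=\{V\in G(k,n):\cH^\si(\pi_V(A'))=0\} \]
contains $E_\si(A)$. It is a $G_\delta$ set, since for each $q\ge1$ it is an open condition on $V$ that $\pi_V(A')$ be covered by open balls of $\R^n$ whose radii satisfy $\sum r^\si<1/q$. Suppose that $\dim E>t$. Then $E$ carries a probability measure $\nu$ with $\nu(B_r)\lesssim r^\tau$ for some $\tau>t$.

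For each dyadic $\de<1$, let $M_\de$ be given by Proposition \ref{key} with $\alpha=a-\e$, and put
\[ b_\de(V):=\big|\{z\in\Omega:\detV M_\de(z)<\de^{k-\si-\e}\}\big|. \]
With $\kappa$ from Lemma \ref{cell}, we claim that for small $\de$,
\begin{equation}\label{avg}
\int b_\de\,d\nu\lesssim\de^{\kappa\e}.
\end{equation}
By Proposition \ref{key}(a) and Markov's inequality, all $z$ outside a set of measure $O(\de^\e)$ satisfy
\[ \de\,\Id\le M_\de(z)\le\de^{-\e}\,\Id,\qquad \det M_\de(z)\ge\de^{n-a+2\e}. \]
Fix such a $z$, and write the eigenvalues of $M_\de(z)$ as $\de^{1-c_1}\ge\dots\ge\de^{1-c_n}$. Then $(c_i)$ satisfies the hypothesis of \eqref{eps}. Apply Lemma \ref{cell} with $\eta=\de^\e$ in a corresponding orthonormal eigenbasis. For all $V$ outside a set of $\nu$-measure $O(\de^{\kappa\e})$, there is an $I$ with $d(I)>t$ and $p_I(V)\ge\de^\e$. For these $V$, \eqref{CB} and \eqref{eps} give
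\[ \detV M_\de(z)\ge\de^{2\e}\,\de^{k-\sum_{i\in I}c_i}\ge\de^{k-\si-\e}. \]
The function $(z,V)\mapsto\detV M_\de(z)$ is Borel, so \eqref{avg} follows from Fubini's theorem.

By \eqref{avg}, there is a plane $V\in E$ with $\sum_jb_{2^{-j}}(V)<\infty$. Given any $j_0\ge1$, cover $\pi_V(A')$ by balls of $V$ with radii in $\{2^{-j}:j\ge j_0\}$ and $\sum r^\si\le1$. At most $\de^{-\si}$ of these balls have radius $\de$. Apply Proposition \ref{key}(b) to their union, with $h=\de^{k-\si-\e}$, and sum over $\de=2^{-j}$:
\[ 1=\mu(A')\le\sum_{j\ge j_0}\big(b_{2^{-j}}(V)+C2^{-j\e}\big). \]
The right side tends to $0$ as $j_0\to\infty$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{s5}

\subsection{The Brenier map}
The next lemma is a case of Brenier's theorem \cite{Bre}. We recall the variational proof of Gangbo \cite{Gbo}.

\begin{lemma}\label{brenier}
Let $\omega$ be a probability measure on a compact set $K\subset\R^n$. There is a convex function $\vp:\R^n\to\R$ whose gradient lies in $K$ wherever it exists, and such that $|\{z\in\Omega:\nabla\vp(z)\in X\}|=\omega(X)$ for every Borel set $X$.
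\end{lemma}

\begin{proof}
For $\psi\in C(K)$, define
\[ \psi^*(z)=\max_{x\in K}\big(x\cdot z-\psi(x)\big),\qquad J(\psi)=\int_\Omega\psi^*\,dz+\int\psi\,d\omega. \]
The functional $J$ is continuous and is unchanged by adding a constant to $\psi$. The $\sqrt n$-Lipschitz function $\tilde\psi(x)=\max_{z\in\Omega}(x\cdot z-\psi^*(z))$ satisfies $\tilde\psi\le\psi$ on $K$ and $\tilde\psi^*\le\psi^*$ on $\Omega$, so $J(\tilde\psi)\le J(\psi)$. By the Arzel\`a--Ascoli theorem, $J$ has a minimizer $\psi$. Put $\vp=\psi^*$. It is convex and finite, hence differentiable almost everywhere.

Let $\vp$ be differentiable at $z$. Any maximizer in the definition of $\psi^*(z)$ is a subgradient of $\vp$, so it equals $x_0:=\nabla\vp(z)$. For $g\in C(K)$, let $x_r$ be a maximizer for $(\psi+rg)^*(z)$. By compactness and uniqueness, $x_r\to x_0$ as $r\to0$. Also
\[ -rg(x_0)\le(\psi+rg)^*(z)-\psi^*(z)\le-rg(x_r). \]
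By dominated convergence, $0=\frac d{dr}J(\psi+rg)|_{r=0}=\int g\,d\omega-\int_\Omega g(\nabla\vp)\,dz$.
\end{proof}

\subsection{Change of variables}
We use two classical facts.

\emph{Alexandrov's theorem} \cite[Theorem 14.25]{Vil}. A convex function $\vp:\R^n\to\R$ is differentiable on a Borel set $D$ of full measure on which there is a Borel field $H$ of positive semidefinite symmetric matrices satisfying, for every $z\in D$,
\[ \nabla\vp(z')=\nabla\vp(z)+H(z)(z'-z)+o(|z'-z|)\qquad(z'\to z,\ z'\in D). \]

\emph{Change of variables} \cite[Theorem 263D]{Fre}. Let $G\subset\R^n$ be measurable, and let $F:G\to\R^n$ be differentiable relative to $G$ at every point of $G$, with derivative $F'$. Then $F(G)$ is measurable and $|F(G)|\le\int_G|\det F'|$. Equality holds if $F$ is injective.

\begin{proof}[Proof of Proposition \ref{key}]
Let $\omega$ be the convolution of $\mu$ with the uniform probability measure on $B(0,\de)$. It is supported in $K=\overline B(0,2)$ and has density $\lesssim\de^{\alpha-n}$. Take $\vp$ from Lemma \ref{brenier} and $D,H$ from Alexandrov's theorem, and replace $D$ by $D\cap\Omega$. Define
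\[ M=H+\de\,\Id\ \text{ on } D,\qquad M=\Id\ \text{ on the null set }\Omega\setminus D. \]
Clearly $M\ge\de\,\Id$. For every Borel set $G\subset D$,
\[ |G|\le\omega(\nabla\vp(G))\lesssim\de^{\alpha-n}|\nabla\vp(G)|\le\de^{\alpha-n}\int_G\det H. \]
Hence $\det M\ge\det H\gtrsim\de^{n-\alpha}$ almost everywhere.

Now let $V$ be a nonzero proper subspace of any dimension, and consider
\[ F(z)=\pi_V\big(\nabla\vp(z)+\de z\big)+\pi_{V^\perp}(z),\qquad z\in D. \]
Its derivative $\pi_VM+\pi_{V^\perp}$ is block triangular with respect to $V\oplus V^\perp$, and has determinant $\detV M$. Moreover $F$ is injective. Indeed, if $F(z)=F(z')$, then $z-z'\in V$, and the convexity of $\vp$ gives
\[ 0=\big(\nabla\vp(z)-\nabla\vp(z')+\de(z-z')\big)\cdot(z-z')\ge\de|z-z'|^2. \]
For a Borel set $G\subset D$, let $Z_G$ be the closed $\sqrt n\,\de$-neighborhood of $\pi_V(\nabla\vp(G))$ in $V$. Since $F(G)\subset Z_G+\pi_{V^\perp}(\Omega)$, we obtain
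\begin{equation}\label{main}
\int_G\detV M=|F(G)|\lesssim|Z_G|,
\end{equation}
where the last measure is taken in $V$.

If $G=D$ and $V$ is the $i$-th coordinate axis, \eqref{main} gives $\int_\Omega M_{ii}\lesssim1$. This completes (a).

For (b), let $Y'$ be obtained from $Y$ by doubling the radii of its balls. Then
\[ \mu(\pi_V^{-1}(Y))\le\omega(\pi_V^{-1}(Y'))=\big|\{z\in D:\pi_V(\nabla\vp(z))\in Y'\}\big|. \]
Let $G$ be the part of the last set on which $\detV M\ge h$. By \eqref{main}, $h|G|\lesssim N\de^k$. The remaining part lies in $\{z:\detV M(z)<h\}$.
\end{proof}

\section{Lower bounds for \texorpdfstring{$T(a,s)$}{T(a,s)}}\label{s6}

\begin{proof}[Proof of Theorem \ref{explicit}]
In both cases $s\le\frac kna$, so the upper bounds follow from Theorem \ref{thm}. For the lower bounds we use the product examples of \cite{Gan}. Fix a compact set $S\subset\R$ of dimension $\beta$, and let $e_1,\dots,e_n$ be the standard basis.

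For (a), take $A=\R\times S\times\{0\}^{n-2}$, of dimension $1+\beta$. If $V\perp e_1$, then $\pi_V(A)$ is a linear image of $S$ and has dimension at most $\beta<\gamma$. These planes form a copy of $G(k,n-1)$, of dimension $k(n-k)-k$.

For (b), take $A=\R^{n-1}\times S$, of dimension $n-1+\beta$. If $e_n\in V$, then $\pi_V(A)$ is isometric to $\R^{k-1}\times S$ and has dimension $k-1+\beta<k-1+\gamma$. These planes form a copy of $G(k-1,n-1)$, of dimension $(k-1)(n-k)$.
\end{proof}

\end{document}
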